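\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\al{\alpha}\def\bt{\beta}\def\vps{\varepsilon}\def\ome{\omega}
\def\lmd{\lambda}\def\ot{\otimes}\def\kk{\Bbbk}\def\tq{\widetilde q}
\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\FF{\mathbb F}\def\LL{\mathbb L}
\def\B{\mathcal B}\def\cS{\mathcal S}
\def\Ext{\operatorname{Ext}}\def\Tor{\operatorname{Tor}}
\def\Gr{\operatorname{Gr}}\def\GK{\operatorname{GKdim}}
\def\Sh{\operatorname{Sh}}\def\ch{\operatorname{ch}}
\def\ad{\operatorname{ad}}\def\hdet{\operatorname{hdet}}

\begin{document}
\title[Calabi-Yau pointed Hopf algebras]{Calabi-Yau pointed Hopf algebras of
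finite Gelfand-Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zhang determined the rigid dualizing complex and the Calabi-Yau
property of the generic Hopf algebras $U(\mathcal D,\lmd)$. We extend their
criterion to affine pointed Hopf algebras of finite Gelfand-Kirillov dimension
over arbitrary groups, assuming only that the roots of unity among the
self-braidings have order prime to $6$. Finite Cartan type ceases to be a
hypothesis: we prove that finite global dimension forces it.
\end{abstract}
\maketitle

\section*{Introduction}

In \cite{as1}, Andruskiewitsch and Schneider attached a pointed Hopf algebra
$U(\mathcal D,\lmd)$ to each generic datum of finite Cartan type over a free
abelian group. Building on work of Chemla \cite{c}, Brown and Zhang \cite{bz},
and He, Van Oystaeyen and Zhang \cite{hvz}, Yu and Zhang computed its rigid
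dualizing complex. They showed that it is Calabi-Yau exactly when the product
of the characters of the positive roots is trivial and the square of the
antipode is inner \cite[Thm. 2.3]{yz}. Examples over finite abelian groups
were added in \cite{yz2}.

Outside this family, connected Hopf algebras of finite Gelfand-Kirillov (GK)
dimension have finite global dimension \cite{z}, while pointed Hopf domains of
GK dimension two need not \cite{gz}. Andruskiewitsch, Heckenberger and
Vendramin \cite{ahv2} recently proved that an affine pointed Hopf algebra of
finite GK dimension is Noetherian if its diagram is affine and its braiding is
diagonal, with some exceptions at the self-braidings $\pm1$. Over non-abelian
groups the Nichols algebras of finite GK dimension have not been classified.

Our aim is to remove from the theorem of Yu and Zhang the assumptions on the
group, on the shape of the braiding, and on generation by skew-primitive
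elements. Let $A$ be any affine pointed Hopf algebra of finite GK dimension in
characteristic zero. We require only that no self-braiding be a root of unity
of order divisible by $2$ or $3$. We prove that if $A$ has finite global
dimension, then the degrees of its skew-primitive elements commute, its
braiding is of finite Cartan type, and $A$ is Noetherian and twisted
Calabi-Yau. This leads to a necessary and sufficient condition for $A$ to be
Calabi-Yau (Theorem \ref{main}).

Section 1 fixes the notation and collects known results. In Section 2 we find
the rigid dualizing complex in finite Cartan type, allowing roots of unity,
non-semisimple group actions and generators of higher degree
(Theorem \ref{dual}).

Section 3 deals with the global dimension, which may now be infinite. For
unlinked generators and orders at least the Coxeter number, finiteness amounts
to linear independence of the monomials in the root vectors
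(Theorem \ref{reg}).

In Section 4 we show that two families of Nichols algebras with non-commutative
support have infinite GK dimension. We use the passage to positive
characteristic of \cite{hmv,ahv1} and the rank two technique of \cite{aah}.

In the last section, Theorem \ref{reg} and Frobenius' theorem reduce every
non-commutative support to these two families, which gives the main theorem.
Remark \ref{limits} records what is left open.

\section{Preliminaries}

Unless another field is named, $\kk$ is algebraically closed of characteristic
zero. Throughout, $A$ is a pointed Hopf algebra with antipode $\cS$ and
$\GK A<\infty$, whose group $G$ of group-like elements is finitely generated.
The last condition holds if $A$ is affine \cite[Cor. 3.5]{z}. By Gromov's
theorem $G$ is nilpotent-by-finite. Let $s$ be its Hirsch length.

\subsection{The infinitesimal braiding}
Write $\Gr A=R\#\kk G$ for the coradical filtration. Thus $R$ is the diagram
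of $A$, and $V=R(1)=\bigoplus V_g$, where $V_g=P_g/\kk(1-g)$ and
$P_g=\{x\in A\mid\Delta x=x\ot1+g\ot x\}$. Put
$\Sigma=\{g\mid V_g\ne0\}$ and $\Gamma=\langle\Sigma\rangle$. We regard $R$ and
the Nichols algebra $\B(V)$ as Hopf subalgebras of the quantum shuffle algebra
$\Sh(V)$.

The following facts are used without comment. GK dimension does not increase on
passing to an associated graded algebra. So if a connected braided Hopf algebra
has finite GK dimension, then so has the Nichols algebra of any subquotient of
its space of primitives. A pointed Hopf algebra is free over its Hopf
subalgebras. A connected braided Hopf algebra is free over its one-sided coideal
subalgebras \cite[Prop. 3.6]{aagmv}.

\begin{lem}\label{locfin}
The action of $G$ on $V$ is locally finite. In particular, $\Sigma$ is a union
of finite conjugacy classes.
\end{lem}
\begin{proof}
Let $v_0,\dots,v_n\in V$ be homogeneous and linearly independent. There is a
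skew-derivation $\partial$ of $R$ with $\partial(a+bv_n)=b$ for all
$a,b\in\kk\langle v_0,\dots,v_{n-1}\rangle$. By induction the products
$v_0^{e_0}\cdots v_n^{e_n}$, $e_i\in\{0,1\}$, are independent. If $h\in G$ and
all $v_i=h^i\cdot v_0$ were independent, then $h$ and $v_0$ would generate a
subalgebra of $\Gr A$ of exponential growth. So every $h$ acts locally finitely.
Finally, $G$ is a product of finitely many cyclic subgroups.
\end{proof}

\begin{defn}
The \emph{labels}, or self-braidings, of $A$ are the eigenvalues of $g$ on
$V_g$, $g\in\Sigma$. A non-zero scalar is \emph{admissible} if its order is
infinite or prime to $6$. We call $A$ \emph{admissible} if all its labels are.
\end{defn}

Suppose that $\Gamma$ is abelian. The socle series of the $\Gamma$-module $V$
filters $\Sh(V)$, and hence $R$. The associated graded algebra satisfies
\begin{equation}\label{socle}
\B(V^{ss})\subseteq R^{ss}\subseteq\Sh(V^{ss}),
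\end{equation}
where $V^{ss}$ is of diagonal type. The members $i$ of a diagonal basis of
$V^{ss}$ are the \emph{vertices}. Each has a weight
$\al_i=(g_i,\chi_i)\in\Gamma\times\widehat\Gamma$. Weights are written
additively, and weight spaces are generalized eigenspaces. Put
$q(\al,\bt)=\chi_\bt(g_\al)$ and $\tq(\al,\bt)=q(\al,\bt)q(\bt,\al)$, with the
abbreviations $q_{ij}$ and $\tq_{ij}$ for vertices.

\begin{lem}\label{diag}
Let $Y$ be finite dimensional of diagonal type, with $\GK\B(Y)<\infty$.
\begin{enumerate}
\item[(a)] If $q_{ii}$ is $1$ or has infinite order, then $\tq_{ij}$ is a
non-positive power of $q_{ii}$ for all $j\neq i$.
\item[(b)] If all $q_{ii}$ are admissible, then $\tq_{ij}=q_{ii}^{a_{ij}}$ for a
Cartan matrix $(a_{ij})$ of finite type, in which the vertices of label $1$ are
isolated. In particular, no two distinct vertices satisfy
$q_{ii}=q_{jj}\ne1$ and $\tq_{ij}=q_{ii}^2$.
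\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is Rosso's lemma, see \cite[Sec. 2]{aah}. For (b), the root system is
finite by \cite[Thm. 1.2]{ag}. Every diagram in \cite[Table 1]{h} that is not of
Cartan type has a label of order divisible by $2$ or $3$. So $Y$ is of Cartan
type, and its Weyl group is finite.
\end{proof}

\begin{defn}
An admissible $A$ is \emph{of finite Cartan type} if $\Gamma$ is abelian and
$\dim V<\infty$. Then $V^{ss}$ has the form in Lemma \ref{diag}(b).
\end{defn}

Let $A$ be admissible and $\Gamma$ abelian. Write $V=V^0\oplus V'$, where $V^0$
collects the vertices of label $1$. The weight spaces of $V'$ are
one-dimensional by Lemma \ref{diag}(b). They lift uniquely to
$\Gamma$-eigenlines $\kk x_i\subseteq P_{g_i}$, which $G$ permutes. We denote by
$K$ \emph{the Hopf subalgebra generated by $G$ and these $x_i$}.

For a finite set $J$ of vertices of $V'$, spanning $V_J$, let $U_J$ be the
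quotient of $T(V_J)$ by the \emph{Serre relations}
$(\ad_cx_i)^{1-a_{ij}}x_j=0$, $i\ne j$. These include the cases $a_{ij}=0$. The
labels in one connected component have the same order. For a positive root $\bt$
of that component, let $N_\bt$ be this order if it is finite, and
\emph{put $N_\bt=0$ otherwise}. Write $N_i=N_{\al_i}$. We need the following
from \cite[Thm. 4.3]{as1} and \cite[Thms. 2.6, 5.1]{as2}; see also
\cite[Sec. 3]{yz}.
\begin{itemize}
\item $U_J$ is an iterated Ore extension in the root vectors $x_\bt$.
\item The elements $z_\bt=x_\bt^{N_\bt}$ with $N_\bt>0$ satisfy
$x_iz_\bt=(g_i\cdot z_\bt)x_i$. They generate a braided Hopf subalgebra $Z_J$,
which is a quantum polynomial algebra.
\item $\B(V_J)=U_J/U_JZ_J^+$.
\end{itemize}
So $U_J$ is free over $Z_J$ on the \emph{restricted} ordered monomials, those in
which $x_\bt$ has exponent less than $N_\bt$ whenever $N_\bt>0$.

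\begin{lem}\label{serre}
Let $i\neq j$ be vertices with admissible labels and $q_{ii}\ne1$. Put
$m=1-a_{ij}$ and $\gamma=m\al_i+\al_j$.
\begin{enumerate}
\item[(a)] $(\ad_cx_i)^mx_j=0$ in every pre-Nichols algebra of diagonal type and
finite GK dimension having $i,j$ among its vertices.
\item[(b)] If $q_{jj}\ne1$ and $\chi_\gamma\neq\vps$, the same relation holds
in $A$.
\end{enumerate}
\end{lem}
\begin{proof}
We follow the strategy of \cite[Sec. 5]{as1}. Suppose that a diagonal braiding
whose Nichols algebra has finite GK dimension contains $i$, $j$ and a vertex $k$
of weight $\gamma$. We claim that $k=i$ and $q_{jj}=1$.

Assume first that $q_{kk}=q_{ii}^mq_{jj}$ is not admissible. Then either
$q_{ii}$ has infinite order and $\tq_{ik}=q_{ii}^{m+1}$, or $q_{jj}$ has
infinite order, $m=1$ and $\tq_{jk}=q_{jj}^2$. Both contradict
Lemma \ref{diag}(a). So Lemma \ref{diag}(b) applies. Write
$0=m\al_i+\al_j-\al_k=\sum n_l\al_l$, summed over the distinct vertices among
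$i,j,k$. Then $q_{rr}^{\sum_la_{rl}n_l}=1$ for each of them. A finite Cartan
matrix of rank at most $3$ has determinant dividing $24$, so $q_{ll}^{n_l}=1$
for all $l$. As $1\le m\le4$, the claim follows.

The element $(\ad_cx_i)^mx_j$ is primitive of weight $\gamma$. In (a) it would
give a new vertex if it were non-zero. In (b) the claim places it in
$\kk(1-g_\gamma)$, on which $\Gamma$ acts trivially.
\end{proof}

\subsection{Homological integrals}
An augmented Noetherian algebra $H$ is \emph{AS-Gorenstein} of dimension $d$ if,
on both sides, it has injective dimension $d$ and $\Ext^*_H(\kk,H)$ is
one-dimensional and lies in degree $d$. It is \emph{AS-regular} if its global
dimension is also finite. As a right module, the homological integral
$\Ext^d_H({}_H\kk,H)$ is $\kk_\xi$ for a character $\xi$. If $H$ is connected
graded, a graded automorphism $g$ acts on this line by a scalar, whose inverse is
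the homological determinant $\hdet_H(g)$ \cite{jz}.

An algebra $H$ is \emph{twisted Calabi-Yau} if it is homologically smooth and
$\Ext^*_{H^e}(H,H^e)$ lies in one degree, where it is $H$ twisted by an
automorphism. It is \emph{Calabi-Yau} (CY) if this automorphism is inner.

\begin{lem}[{\cite[Prop. 4.5, Sec. 5]{bz}, \cite[Thm. 2.3]{hvz}}]\label{bz}
A Noetherian AS-Gorenstein Hopf algebra $H$ of dimension $d$ with bijective
antipode has the rigid dualizing complex ${}_\psi H[d]$, where
$\psi(a)=\sum\xi(a_1)\cS^2(a_2)$. It is twisted CY if it is AS-regular. It is CY
if and only if it is AS-regular, $\xi=\vps$ and $\cS^2$ is inner.
\end{lem}

The global dimension of a Hopf algebra is the projective dimension of $\kk$.
Hence its finiteness passes from $A$ to Hopf subalgebras. For an exhaustive
ascending $\NN$-filtration, being Noetherian, being AS-Gorenstein of dimension
$d$, and having finite global dimension all pass from $\Gr H$ to $H$
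\cite{lv,mr}. In the second case the spectral sequence for $\Ext$ collapses, so
the two characters $\xi$ agree on the zeroth term of the filtration.

\section{Rigid dualizing complexes in finite Cartan type}

In this section $A$ is admissible and of finite Cartan type. We write $U$ for
$U_J$ when $V_J=V'$.

Let $\Lambda$ be the group generated by the $\al_i$. Call $\mu\in\Lambda$
\emph{neutral} if $q(\mu,\mu)=1$ and $\tq(\mu,\Lambda)=1$. The neutral weights
form a subgroup. It contains the weights of $V^0$ and of the $z_\bt$, but no
weight of $V'$. A Yetter-Drinfeld module is \emph{neutral} if it is a sum of
weight spaces of neutral weight. The symbol $\ch$ denotes the character with
respect to degree and weight.

\begin{lem}\label{quot}
The module $R/RV'$ is neutral.
\end{lem}
\begin{proof}
By freeness, $\ch(R/RV')=\ch R^{ss}/\ch\B(V')$. So we may replace $R^{ss}$ by its
Hopf subalgebra $R'$ generated in degrees at most $n$, for arbitrary $n\geq1$.
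The algebra $R'$ has polynomial growth. Its graded dual $P$ is therefore a
pre-Nichols algebra of finite GK dimension, with the same $q_{ii}$ and
$\tq_{ij}$.

By Lemma \ref{serre}(a), the generators of $P$ of label $\ne1$ satisfy the Serre
relations and skew-commute with those of label $1$. Let $C\subseteq P$ be
generated by the latter and the $z_\bt$. This is a neutral Hopf subalgebra with
$PC^+=C^+P$, and $P/PC^+=\B(V'^*)$. Hence $\ch P=\ch\B(V'^*)\ch C$. Dualizing
gives the result.
\end{proof}

\begin{lem}\label{neutral}
Let $C$ be a neutral connected graded Hopf algebra in ${}^G_G\mathcal{YD}$ of
finite GK dimension. Two successive filtrations by graded Yetter-Drinfeld
submodules turn $C$ into a quantum polynomial algebra $Q$ on finitely many weight
vectors. In particular, $C$ has finite global dimension.
\end{lem}
\begin{proof}
Use the coradical filtration and then the filtration in (\ref{socle}). The
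result $Q$ lies in the shuffle algebra of a symmetric diagonal braiding with all
labels $1$, so it is braided commutative. On the neutral weights $q$ is an
alternating bicharacter, hence the commutator of a $2$-cocycle. Twisting by this
cocycle makes $Q$ an ordinary commutative connected graded Hopf algebra. That is
a polynomial algebra on homogeneous generators, and their number is
$\GK Q<\infty$.
\end{proof}

Filter $\Gr A$ by the wedge powers of $L=\B(V')\#\kk G$. The associated graded
Hopf algebra is $C\#L$, where $C$ is a connected graded Hopf algebra in
${}^L_L\mathcal{YD}$ with $\ch C=\ch(R/RV')$. Since $C$ is neutral, the action
$V'\ot C\to C$ and the component $C\to V'\ot C$ of the coaction vanish. So
$\B(V')$ acts and coacts trivially, and $C$ is a Hopf algebra in
${}^G_G\mathcal{YD}$. Let $Q$ be given by Lemma \ref{neutral}, and put
\[
W=Q^+/(Q^+)^2 .
\]
Thus $R/RV'$ has the same character as a polynomial algebra on the finite
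dimensional $G$-module $W$. We have $W=0$ if and only if $R=\B(V')$.

Let $o:G\to\{\pm1\}$ be the orientation character, given by the action on the
line $H^s(G,\kk G)$. It is trivial if $G$ is nilpotent. The centralizer
$C_G(\Gamma)$ has finite index in $G$ and preserves each $\kk x_i$, so the
characters $\chi_\bt$ extend to it.

\begin{thm}\label{dual}
Let $A$ be admissible and of finite Cartan type. Then $R$ and $A$ are Noetherian
and AS-Gorenstein, and $A$ has dimension $d=\GK R+s$. The rigid dualizing complex
of $A$ is ${}_\psi A[d]$, with $\psi$ as in Lemma \ref{bz}, and
\[
\xi(x_i)=0,\quad \xi(g)=o(g)\hdet_R(g),\quad
\psi(x_i)=q_{ii}^{-1}\xi(g_i)x_i,\quad\psi(g)=\xi(g)g
\]
for $g\in G$. For $g\in C_G(\Gamma)$,
\begin{equation}\label{formula}
\xi(g)=o(g)\det(g|_W)\prod_{\bt>0}\chi_\bt(g)^{1-N_\bt}.
\end{equation}
\end{thm}
\begin{proof}
Let $E$ be the braided tensor product of $Q$ and $\B(V')$. We have found a
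sequence of filtrations leading from $A$ to $E\#\kk G$, each containing $\kk G$
in its zeroth term. They also lead from $R$ to $E$. So it suffices to treat $E$
and $E\#\kk G$.

The braided tensor product $\widetilde E=Q\ot U$ is a graded iterated Ore
extension, hence Noetherian and AS-regular. The algebra $E$ is its quotient by
the regular normal sequence $(z_\bt)$. By Rees' lemma $E$ is AS-Gorenstein of
dimension
\[
e=\dim W+|\{\bt\mid N_\bt=0\}|=\GK R.
\]

Let $g\in C_G(\Gamma)$. The Hilbert series of $U$ is $\prod(1-t^\bt)^{-1}$, so
its top $\Tor$ has degree $\sum\bt$ and $\hdet_U(g)=\prod\chi_\bt(g)$. Factoring
out a regular normal homogeneous eigenvector of $g$ divides $\hdet(g)$ by its
eigenvalue \cite[Prop. 2.4]{jz}. Apply this to the variables of $Q$, chosen so
that $g$ is triangular on $W$ and ordered by degree. This gives
$\hdet_{\widetilde E}(g)=\det(g|_W)\hdet_U(g)$. Applying it to the $z_\bt$ gives
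$\hdet_E(g)=\det(g|_W)\prod\chi_\bt(g)^{1-N_\bt}$.

The algebra $E\#\kk G$ arises from $E$ by $s$ skew Laurent extensions and a
crossed product with a finite group. So it is Noetherian of injective dimension
at most $e+s$. The Hochschild-Serre spectral sequence gives
\[
\Ext^{e+n}_{E\#\kk G}(\kk,E\#\kk G)\cong H^n\bigl(G,\Ext^e_E(\kk,E)\ot\kk G\bigr).
\]
The map $1\ot g\mapsto\hdet_E(g)g$ identifies the coefficients with $\kk G$, the
right action being twisted by $\hdet_E$. Since $H^*(G,\kk G)$ is one-dimensional
and lies in degree $s$, we obtain the AS-Gorenstein property and
$\xi|_G=o\cdot\hdet_E$.

Finally, $g_ix_i=q_{ii}x_ig_i$ forces $\xi(x_i)=0$, and
$\cS^2(x_i)=q_{ii}^{-1}x_i$. Now apply Lemma \ref{bz}.
\end{proof}

\begin{rem}\label{determ}
These values determine $\xi$ if $A=K$. They also do so if the $G$-module $W$ has
no trivial composition factor. Indeed, let $\eta\ne\vps$ be a character that is
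trivial on $G$. On the first term of the coradical filtration where it is
non-zero, $\eta-\vps$ induces a non-zero invariant functional on $R^+/(R^+)^2$.
All composition factors of this module occur in $W\oplus V'$, and those of $V'$
are non-trivial.
\end{rem}

\section{Global dimension in finite Cartan type}

We first show that only the subalgebra $K$ can obstruct regularity.

\begin{prop}\label{red}
Let $A$ be admissible and of finite Cartan type. Then $A$ has finite global
dimension if and only if $K$ has.
\end{prop}
\begin{proof}
Only sufficiency needs proof. The wedge powers of $K$ filter $A$, with associated
graded Hopf algebra $S\#K$. The spectral sequence
\[
\Ext^a_K(\kk,\Ext^b_S(\kk,-))\Rightarrow\Ext^{a+b}_{S\#K}(\kk,-)
\]
reduces us to showing that $S$ has finite global dimension.

The coradical filtration of $A$ induces a Hopf filtration of $S\#K$, compatible
with the inclusion of $K$ and the projection onto it. Its associated graded Hopf
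algebra is $\bar S\#\Gr K=R''\#\kk G$, where $\bar S=\Gr S$ is a left coideal
subalgebra of $R''$. Taking the two filtrations in the other order gives the same
algebra, so $\ch R''=\ch R$. If $R_K$ is the diagram of $K$, then
\[
\ch\bar S=\ch R/\ch R_K=\ch(R/RR_K^+).
\]
Thus $\bar S$ is neutral by Lemma \ref{quot}.

As $\Delta\bar S\subseteq R''\ot\bar S$, the coefficient coalgebra of $\bar S$ is
neutral too. It generates a neutral Hopf subalgebra $C\supseteq\bar S$, which has
finite global dimension by Lemma \ref{neutral}. By freeness,
$\Tor_n^{\bar S}(\kk,\kk)=\Tor_n^C(\kk,C\ot_{\bar S}\kk)=0$ for large $n$. Hence
the connected graded algebra $\bar S$ has finite global dimension, and so has $S$.
\end{proof}

The next theorem does not require $\dim V<\infty$.

\begin{thm}\label{reg}
Let $A$ be admissible with $\Gamma$ abelian. Let $J$ be a finite set of vertices
of $V'$ whose elements $x_i$ satisfy the Serre relations in $A$.
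\begin{enumerate}
\item[(a)] Suppose that each non-zero $N_i$, $i\in J$, is at least the Coxeter
number of its component of $J$. If $A$ has finite global dimension, then
$U_J\to A$ is injective.
\item[(b)] If $J$ is $G$-stable and $U_J\to A$ is injective, then the Hopf
subalgebra $K_J$ generated by $G$ and $U_J$ has finite global dimension.
\end{enumerate}
\end{thm}
\begin{proof}
Write $U=U_J$ and $Z=Z_J$. Let $B$ be the image of $U$, and let $B'\subseteq A$
be its localization at the normal elements $B\cap\Gamma$. Then $B'$ is a left
coideal subalgebra whose group-like elements form a group. By Masuoka's theorem
\cite[Thm. 1.3]{ma}, a pointed Hopf algebra $H\supseteq B'$ is flat over $B'$ on
both sides, and $B'$ is the algebra of coinvariants of $H\to H/HB'^+$.

(a) Let $I=\ker(Z\to A)$. We first show that $B=U/UI$. The image of
$Z\#\kk\Gamma$ is a Hopf subalgebra $\bar Z$ on which $\cS^2$ is the identity. So
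its diagram $R_Z$ meets $V_J$ trivially. The multiplication
$\B(V_J)\ot R_Z\to R$ is then a coalgebra map that is injective on primitives,
hence injective. Taking leading terms, the restricted monomials are right
linearly independent over $\bar Z$. Therefore $B=U\ot_Z(Z/I)$.

Grade $U$ by $D=\bigoplus_{i\in J}\ZZ/N_i\ZZ$. Since $Z$ has degree zero, $B$ is
graded too. For $H=U,B$ put
\[
\kappa_H=\sum_n(-1)^n[\Tor_n^H(\kk,\kk)]\in\ZZ[D].
\]
This makes sense for $B$, which is Noetherian, because
$\Tor_n^B(\kk,\kk)=\Tor_n^A(\kk,A\ot_B\kk)$ vanishes for large $n$.

The right $B$-modules $T_b=\Tor_b^U(\kk,B)=\Tor_b^Z(\kk,Z/I)$ are finite
dimensional and lie in degree zero. So the $x_i$ annihilate them. The spectral
sequence $\Tor^B_a(T_b,\kk)\Rightarrow\Tor^U_{a+b}(\kk,\kk)$ now gives
\begin{equation}\label{euler}
\prod_{\bt>0}(1-t^\bt)=\kappa_U=\kappa_B\sum_b(-1)^b\dim T_b .
\end{equation}
The module $Z/I$ has a finite free resolution over the quantum polynomial algebra
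$Z$. So the last sum is the rank of $Z/I$, which is zero if $I\ne0$.

Send $t^{\al_i}$ to $\exp(2\pi\sqrt{-1}/N_i)$ if $N_i>0$, and to $2$ otherwise.
The height of a root is less than the Coxeter number, so the left side of
(\ref{euler}) has non-zero image. Thus $I=0$.

(b) The quotient $K_J/K_JB^+$ is the group algebra of a quotient $\bar G$ of $G$.
Hence $K_J$ is a crossed product $B'*\bar G$. Here $B'$ is a localization of $U$,
the group $\bar G$ is polycyclic-by-finite, and the characteristic is zero. So
the global dimension is finite \cite[7.5.6]{mr}.
\end{proof}

\section{Nichols algebras with non-commutative support}

The first lemma is a form of Rosso's argument and holds over any field.

\begin{lem}\label{rosso}
Let $Y=Y_1\oplus Y_2$ be a direct sum of finite dimensional Yetter-Drinfeld
modules. If $\B(Y)\cap(Y_1^{\ot n}\ot Y_2)\ne0$ in $\Sh(Y)$ for infinitely many
$n$, then $\GK\B(Y)=\infty$.
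\end{lem}
\begin{proof}
Contracting the first letter preserves $\B(Y)$, so the intersection contains some
$y_n\neq0$ for every $n$. Let $n_1<\dots<n_r$. Order the components of
$y_{n_1}\cdots y_{n_r}$ lexicographically by the positions of their letters from
$Y_2$. The least one is $y_{n_1}\ot\cdots\ot y_{n_r}$. So these products are
linearly independent, and their number grows faster than any polynomial in the
degree.
\end{proof}

\subsection{Trivial and generic labels}

\begin{prop}\label{central}
Suppose that $g$ has an eigenvalue $q$ on $V_g$ which is $1$ or has infinite
order. Then $g$ commutes with $\Sigma$.
\end{prop}
\begin{proof}
Let $h\in\Sigma$ with $gh\neq hg$, and put $G_0=\langle g,h\rangle$. By
Lemma \ref{locfin} the center of $G_0$ has finite index.

Suppose that $g$ and $h$ are not conjugate in $G_0$. Take a $q$-eigenvector
$x\in V_g$ and $0\ne y\in V_h$. They generate $G_0$-modules $Y_1$ and $Y_2$ with
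disjoint supports. Put $y_0=y$ and $y_n=xy_{n-1}-(g\cdot y_{n-1})x$. The words
ending in $Y_1$ cancel, so $y_n\in Y_1^{\ot n}\ot Y_2$. Consider the component in
$V_g^{\ot n}\ot Y_2$. The second product contributes nothing, because there the
inserted letter $x$ is acted on by an element $g^jhg^{-1}$ and leaves $V_g$. By
induction the component is $(n)_q!\,x^{\ot n}\ot y\neq0$. This contradicts
Lemma \ref{rosso}.

So $G_0$ is generated by one conjugacy class $X\ni g,h$. Choose a simple
Yetter-Drinfeld subquotient $Y$ of $V$ over $G_0$, with support $X$, such that
$g$ acts on $Y_g$ by $q$. The center acts on $Y$ by scalars. Hence the operators
$q^{-1}a$, $a\in X$, have finite order. They form a finite set closed under
conjugation, so by Dietzmann's lemma they generate a finite group.

Suppose that $q$ has infinite order. On $Y_{a_1}\ot\cdots\ot Y_{a_n}$ the full
twist acts as $q^{-n}$ times the diagonal action of $a_1\cdots a_n$. Its
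eigenvalues are thus $q^{n^2-n}$ times roots of unity. The full twist is the
square of the antipode of $T(Y)$, so it fixes all primitives. Hence there are no
primitives of degree $n\ge2$, and $\B(Y)=T(Y)$ grows exponentially.

Now let $q=1$. We construct quotients of $\B(Y)$ of arbitrarily large GK
dimension. Let $\Omega\subseteq Y^*$ be the finite $G_0$-orbit of a non-zero
element of $Y_g^*$. For $a\in X$, the projection $Y\to Y_a$ extends to an algebra
map from $\B(Y)$ to the polynomial algebra $\B(Y_a)$, since the braid group
preserves $Y_a^{\ot n}$ and its homogeneous complement. So for a scalar $\tau$
the rules
\[
a\,e_f=e_{a\cdot f},\qquad u\,e_f=\tau f(u)e_f\qquad(a\in G_0,\ u\in Y,\ f\in\Omega)
\]
define a $\B(Y)\#\kk G_0$-module $M_\tau$. Let $\LL$ be the algebraic closure of
$\kk(\tau_1,\dots,\tau_{2n})$, and put
$M=M_{\tau_1}\ot_\LL\cdots\ot_\LL M_{\tau_{2n}}$. Let $\mathcal A$ be the
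$\LL$-span of the image of $\B(Y)$ in $\operatorname{End}_\LL M$.

For $a\in X$ choose $u_a\in Y_a$ with $f(u_a)\ne0$ for all
$f\in\Omega\cap Y_a^*$. It acts on $M$ as
\[
\sum_i\tau_iD_{i,a},\qquad D_{i,a}=a^{\ot(i-1)}\ot u_a\ot1\ot\cdots\ot1,
\]
with the factors evaluated in $M_1$. For fixed $a$, the $D_{i,a}$ are commuting
diagonalizable matrices over $\kk$. Different joint eigenvalues give different
linear forms in the $\tau_i$, so $D_{i,a}\in\mathcal A$. Hence $\mathcal A$
contains the projection $\pi_{i,a}$ onto the image of $D_{i,a}$ along its kernel.
This is the coordinate projection onto the tensors whose $i$th index lies in
$Y_a^*$. For $c\in X^{2n}$ put $\pi_c=\prod_i\pi_{i,c_i}$.

Take $c=(g,h,\dots,g,h)$ and a composition factor $M'$ of the $\mathcal A$-module
$M$ with $\pi_cM'\ne0$. Let $b=hgh^{-1}$, which differs from $g$ and $h$. The
operator $D_{2j,h}$ maps $\pi_cM'$ injectively into $\pi_{c'}M'$, where $c'$ is
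obtained from $c$ by replacing the first $j$ entries $g$ by $b$. Therefore $u_b$
has an eigenvalue on $M'$ which is a linear form involving exactly
$\tau_1,\tau_3,\dots,\tau_{2j-1}$. For $j=1,\dots,n$ these eigenvalues are
algebraically independent.

The image of $\B(Y)$ spans $\operatorname{End}_\LL M'$, so it is an affine prime
PI algebra. The center of its quotient ring contains the coefficients of the
characteristic polynomial of $u_b$. The GK dimension of the image is the
transcendence degree of this center \cite[Thm. 10.10]{kl}, and so is at least
$n$. As $n$ is arbitrary, we have a contradiction.
\end{proof}

\subsection{Diagonal braidings in positive characteristic}
Let $\B$ be a Nichols algebra of diagonal type over $\FF=\overline{\FF}_p$, graded
by $\ZZ^\theta$ with basis $\al_1,\dots,\al_\theta$. Its generators are
nilpotent, so all reflections exist. Here $-a_{ij}$ is the least $n\geq 0$ with
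$(n+1)_{q_{ii}}(1-q_{ii}^n\tq_{ij})=0$. We use the following from
\cite[Ch. 13--15]{hs}.
\begin{itemize}
\item The reflection $s_i$ carries the Hilbert series of $\B$, divided by that of
$\FF[x_i]$, to the corresponding series of the reflected algebra. In particular it
preserves finiteness of GK dimension.
\item Each positive real root is the degree of a PBW generator.
\item $\B$ is finite dimensional if and only if its Weyl groupoid is finite.
\end{itemize}
If the real roots contain an infinite arithmetic progression, then the
square-free PBW monomials show that $\GK\B=\infty$.

We also use a variant of a construction in \cite[Sec. 3]{aah}. For a real linear
form $\phi$ on $\ZZ^\theta$, let $\B_{\ge}$ consist of the elements of $\B$ that
are combinations of words all of whose prefixes have $\phi\geq0$. It is a
subalgebra. Let $\B_\phi$ be its part of degree $\phi=0$. Cutting words only at
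prefixes with $\phi=0$ makes $\B_\phi$ a braided Hopf algebra and $\B_\ge$ a Hopf
module over it. Hence $\B_\ge\cong\B_\phi\ot\B_>$, where $\B_>$ is defined by
$\phi>0$ on all non-empty prefixes.

In rank two, rotating $\phi$ shows that the Hilbert series of $\B$ is the product
of those of the $\B_\phi$, one for each line $\ker\phi$. A factorization along
lines is unique, so the reflections permute these factors, up to the sign of the
degree.

\begin{lem}\label{rank2}
Let $\B$ have rank two. Put $\tq=\tq_{12}$ and $\lmd=q_{11}\tq q_{22}$. If
\[
(1+q_{11})(1+q_{22})(1-\tq)(1-q_{11}\tq)(1-q_{22}\tq)
(1+q_{11}\tq^{\,2}q_{22})(1-\lmd^4)\neq0,
\]
then $\GK\B=\infty$.
\end{lem}
\begin{proof}
The elements $(\ad_cx_1)x_2$ and $(\ad_cx_1)^2x_2$ are non-zero multiples of the
words $[12]$ and $[112]$. In the shuffle algebra,
\begin{align*}
[112][2]-q_{22}q_{12}^2[2][112]
 &=(1+q_{22})(1-q_{22}\tq^{\,2})[1122]+q_{12}q_{22}(1-\tq)[1212],\\
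[12][12]&=q_{21}(1+q_{11})(1+q_{22})[1122]+(1+\lmd)[1212].
\end{align*}
The determinant of this system is
$(1+q_{22})(1-q_{22}\tq)(1+q_{11}\tq^{\,2}q_{22})$, so $[1122]\in\B$.

For $\phi=(1,-1)$, the words $[12]$ and $[1122]$ are primitive in $\B_\phi$. Their
labels are $\lmd$ and $\lmd^4$, and their value of $\tq$ is $\lmd^4$. Let $M$ and
$M'$ be the orders of $\lmd$ and $\lmd^4$. This braiding is of Cartan type, with
entries $-2,-2$ if $M=3$, and $4-M,1-M'$ if $M\ge5$. The product of the entries is
at least $4$. So the two words generate an infinite dimensional algebra, and
$\B_\phi$ has at least linear growth.

The Weyl groupoid of $\B$ is therefore infinite. It has finitely many objects,
since all the $q_{ij}$ are roots of unity. So it contains an automorphism
$T\in SL_2(\ZZ)$ of the given object of infinite order. If $T^2$ is unipotent, the
real roots $T^{2n}\al_i$ form an infinite progression for some $i$. Otherwise $T$
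is hyperbolic, and the rational line $\ker\phi$ has an infinite orbit. The Hilbert
series then has infinitely many factors of at least linear growth. In both cases
$\GK\B=\infty$.
\end{proof}

The following degeneration comes from \cite{hmv,ahv1}.

\begin{lem}\label{degen}
Let $F$ be a finite elementary abelian $p$-group, acted on by a finite cyclic
group $C$. Let $Y$ be a finite dimensional Yetter-Drinfeld module over
$\FF[F\rtimes C]$ with $\GK\B(Y)<\infty$. Then
$\GK\B(\mathfrak f\oplus Y_F)<\infty$ over $\FF C$, where $Y_F$ is the space of
$F$-coinvariants and $\mathfrak f=F\ot_{\FF_p}\FF$ has trivial coaction.
\end{lem}
\begin{proof}
Filter $\B(Y)\#\FF[F\rtimes C]$ by the powers of the Hopf ideal generated by
$(\FF F)^+$. Grade the associated graded Hopf algebra by the sum of the filtration
degree and the degree in $Y$. Its components have polynomially bounded dimension.
Its degree zero part is $\FF C$, and its degree one part is
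$(\mathfrak f\oplus Y_F)\ot\FF C$.
\end{proof}

\subsection{Affine racks}

\begin{prop}\label{affine}
Let $F=\FF_p(\ome)$ be a field with $p^n$ elements, $\ome\ne0,1$. Let $G_0$ be
generated by a conjugacy class $X\ni g$ of size $p^n$. Suppose that
$G_0/Z(G_0)\cong F\rtimes\langle\ome\rangle$, with $g\mapsto\ome$. Let $Y$ be a
Yetter-Drinfeld module over $\kk G_0$ with support $X$ and $\dim Y_g=1$, whose
label $q\neq1$ is a root of unity of order prime to $6$. Then $\GK\B(Y)=\infty$.
\end{prop}
\begin{proof}
The group $P=[G_0,G_0]$ is finite by Schur's theorem, and it is a central
extension of $F$. So its Sylow $p$-subgroup is normal in $G_0$. The quotient of
$G_0$ by that subgroup is cyclic modulo its center, hence abelian. Thus $P$ is a
$p$-group. Identify $X$ with $F$, so that $a\triangleright b=(1-\ome)a+\ome b$. In
a basis of $P$-translates of one vector of $Y_g$ we have
\[
c(x_a\ot x_b)=q\,\zeta_{ab}\,x_{a\triangleright b}\ot x_a,
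\]
where the $\zeta_{ab}$ are values of a character of $P\cap Z(G_0)$. If $n=1$, then
$P$ is abelian and its endomorphism $u\mapsto[u,g]$ is onto, hence injective. In
that case all $\zeta_{ab}=1$.

Assume that $\GK\B(Y)<\infty$. Take the form of $\B(Y)$ generated by the $x_a$
over a cyclotomic discrete valuation ring of residue characteristic $p$. Its
reduction $\bar B$ over $\FF$ has the same Hilbert series. It is a pre-Nichols
algebra of the module $\bar Y$ with constant cocycle $\bar q$, over $F\rtimes C$
for a finite cyclic group $C=\langle g\rangle$. The order of $\bar q$ is prime to
$6$, and $\bar q=1$ implies $p\ge5$.

By Lemma \ref{degen}, a diagonal Nichols algebra $\B$ on vertices
$t_1,\dots,t_n,y$ has finite GK dimension. Here $t_i$ has trivial degree and
$g\cdot t_i=\ome_it_i$ with $\ome_i=\ome^{p^{i-1}}$, while $y$ has degree $g$ and
label $\bar q$. For $u,u'\in\B(\mathfrak f)$,
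\begin{align*}
t_i(u\ot y\ot u')&=t_iu\ot y\ot u'+u\ot y\ot t_iu',\\
(u\ot y\ot u')t_i&=\ome_it_iu\ot y\ot u'+u\ot y\ot t_iu'.
\end{align*}
Since $\ome_i\neq1$, all the elements $u\ot y\ot u'$ lie in $\B$. We reach a
contradiction in each of four cases.

\emph{Case 1: $\bar q\ne1$ and $n\geq2$.} Put $\phi(t_i)=1$ for $i<n$,
$\phi(t_n)=1-n$ and $\phi(y)=0$. The elements $y$ and
$(t_1\cdots t_{n-1})^{p-1}\ot y\ot t_n^{p-1}$ are primitive in $\B_\phi$. Since
$\ome^{p^n-1}=1$, all four entries of their braiding matrix equal $\bar q$.
Lemma \ref{rank2} applies.

\emph{Case 2: $\bar q\ne1$ and $n=1$, or $\bar q=1$ and $\ome^4\ne1$.} Here $p$ is
odd. Lemma \ref{rank2} applies to $t_1,y$ unless $\bar q^4\ome^4=1$ or
$\bar q^2\ome^4=1$. This settles $\bar q=1$. If $n=1$, the reflection at $t_1$
keeps the labels and inverts $\ome$. If the lemma failed for both $\ome$ and
$\ome^{-1}$, we would get $\bar q^{24}=1$, which is false.

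\emph{Case 3: $\bar q=1$, $\ome^4=1$ and $n=2$.} Then $\ome$ has order $4$ and
$\ome_2=\ome^{-1}$. For $\phi=(3,1,-3)$, the elements $t_1\ot y$ and $t_2^3\ot y$
are primitive in $\B_\phi$. All entries of their braiding matrix equal $\ome$.
This is Cartan type $A_1^{(1)}$, whose real roots contain a progression.

\emph{Case 4: $\bar q=1$, $\ome^4=1$ and $n=1$.} Write $c=q\sigma$, where $\sigma$
permutes the basis. Put $k=2$ if $\ome$ has order $4$, and $k=3$ if $\ome=-1$. We
claim that $\B(Y)$ has no relations of degree at most $k$, whereas the first
relations of $\B(\bar Y)$ have degree $k$.

If $\ome$ has order $4$, then $\sigma^4=1$ and $\sigma$ has an orbit of length
$4$. So $1+q\sigma$ is invertible over $\kk$ and $1+\sigma$ is singular over $\FF$.

If $\ome=-1$, then $\sigma^p=1$, so neither algebra has quadratic relations. The
full twist on $Y^{\ot3}$ is $q^6$ times an involution, so $\B(Y)$ has no cubic
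relations. The third quantum symmetrizer of $\bar Y$ is $(1+\sigma_1)T$, where
$T=1+\sigma_2+\sigma_2\sigma_1$, and
\[
T(1-\sigma_2\sigma_1)=(1-\sigma_2^2\sigma_1)(1+\sigma_2).
\]
If $T$ were invertible, $\sigma_2\sigma_1$ and $\sigma_2^2\sigma_1$ would have
equally many orbits on $F^3$. Both are linear maps that fix $(1,1,1)$ and preserve
the complementary plane $a_1-a_2+a_3=0$. On this plane their characteristic
polynomials are $x^2-x+1$ and $x^2+1$. So they have $p+p(p^2-1)/6$ and
$p+p(p^2-1)/4$ orbits respectively. This proves the claim.

Thus $\bar B$ has a non-zero module $Y'$ of primitives in degree $k$. Apply
Lemma \ref{degen} to $\bar Y\oplus Y'$. As $F$ is a $p$-group, $Y'_F\neq0$. An
eigenvector $w\in Y'_F$ has degree $g^k$, so the diagonal Nichols algebra on
$t_1,y,w$ has finite GK dimension and $\tq(t_1,w)=\ome^k\ne1$.

Reflect alternately at the first two vertices. Their labels stay $1$ and their
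mutual Cartan entries stay $1-p$, so this produces an infinite sequence of positive
real roots $\gamma_1,\gamma_2,\dots$. The third vertex stays connected to one of
the first two, because being disconnected from both is preserved by these
reflections. After $r$ steps it represents the real root
$\al_w+\sum_{l\le r}m_l\gamma_l$, where $m_l\in\{0,p-1\}$. If $m_l=0$, it is
connected to the other vertex, so $m_{l+1}\neq0$. Hence infinitely many roots have
$\al_w$-coefficient $1$. So the coinvariants of the projection onto $\B(t_1,y)$ are
infinite dimensional in $w$-degree one. This contradicts Lemma \ref{rosso}.
\end{proof}

\section{Calabi-Yau pointed Hopf algebras over arbitrary groups}

\begin{prop}\label{cartan}
Let $A$ be admissible. Suppose that $A$ has finite global dimension, or that no
label is a root of unity other than $1$. Then $A$ is of finite Cartan type.
\end{prop}
\begin{proof}
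Assume that $\Gamma$ is not abelian. By Lemma \ref{locfin} there is a finite
non-commutative subset $X\subseteq\Sigma$ closed under conjugation by its own
elements. Take $X$ minimal and put $G_0=\langle X\rangle$. Then any two
non-commuting elements $g,h\in X$ generate $G_0$, and $X$ is the union of their
classes.

Fix such $g,h$ and an eigenvalue $q$ of $g$ on $V_g$. By
Proposition \ref{central}, $q$ has finite order $N\geq5$. So we are in the case
where $A$ has finite global dimension. The generalized $q$-eigenspace of $V_g$ is a
line by Lemma \ref{diag}(b). It lifts to a line $\kk x\subseteq P_g$ stable under
the centralizer of $g$.

\emph{Step 1: $X$ is a single class.} Otherwise both classes are commutative, by
minimality. They generate abelian normal subgroups whose product is $G_0$. The
element $\epsilon=hgh^{-1}g^{-1}$ lies in both, so it is central. It acts on $x$ and
on $x'=h\cdot x\in P_{\epsilon g}$ by the same scalar $\zeta$. Then
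$(\epsilon g)\cdot x=\zeta qx$ and $g\cdot x'=\zeta^{-1}qx'$. These two vertices
have label $q$ and $\tq=q^2$, contrary to Lemma \ref{diag}(b).

\emph{Step 2: distinct elements of $X$ do not commute.} Suppose that
$b=ugu^{-1}\neq g$ commutes with $g$, where $u\in G_0$. Put $x'=u\cdot x$. The Hopf
subalgebra generated by $g^{\pm1},b^{\pm1},x,x'$ is admissible, has abelian group,
and has finite global dimension. Its vertices $x,x'$ have the same label, so they
are of type $A_1\times A_1$ or $A_2$. The weight $\gamma$ of a Serre relation has
$\chi_\gamma(g_\gamma)\in\{q^2,q^3\}$, so these relations hold by
Lemma \ref{serre}(b). Put $z=x^N\in P_{g^N}$ and $z'=u\cdot z$. By
Theorem \ref{reg}(a), the monomials $z^iz'^j$ are linearly independent.

If $z\in\kk G$, then $z=\mu(1-g^N)$ and $z'=\mu(1-b^N)$ with $\mu\neq0$. Some power
$g^e$, $e>0$, is central in $G_0$. So $g^{Ne}=b^{Ne}$, which is a polynomial
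relation between $z$ and $z'$.

If $z\notin\kk G$, then $z$ gives the label $1$ in degree $g^N$. So $g^N$ is central
in $G_0$ by Proposition \ref{central}. Let $E\subseteq P_{g^N}$ be the $G_0$-module
generated by $z$. The center acts on $E$ by scalars, with $g^N$ acting trivially.
In particular $g$ is diagonalizable on $E$. An eigenvector with eigenvalue
$\mu\neq1$ would be non-zero in $V$. It would have label $1$ and $\tq=\mu$ with $x$,
contrary to Lemma \ref{diag}(a). So $g$ acts trivially on $E$, and hence so does
$G_0$. Thus $z'=z$, again a contradiction.

\emph{Step 3.} Now any two distinct elements of $X$ generate $G_0$. So
$G_0/Z(G_0)$ is a Frobenius group on $X$. By the theorems of Frobenius and Thompson
it has a nilpotent normal subgroup $F$ acting regularly. If $F_1\le F$ is
normalized by $g$, the $F_1$-orbit of $g$ is closed under conjugation. Minimality
gives $F_1=1$ or $F_1=F$. Hence $F$ is elementary abelian and irreducible under $g$.
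We may write $F=\FF_p(\ome)$, with $g$ acting by $\ome\ne1$, and then
$G_0/Z(G_0)=F\rtimes\langle\ome\rangle$. Proposition \ref{affine}, applied to the
$G_0$-submodule of $V$ generated by $x$, gives a contradiction. So $\Gamma$ is
abelian.

\emph{Step 4: $\dim V<\infty$.} By the PBW theorem, at most $\GK A$ vertices have
label $1$ or a label of infinite order. Suppose that there are infinitely many other
vertices. Then $A$ has finite global dimension by hypothesis. Finite Dynkin diagrams
have valency at most $3$, so infinitely many of these vertices are pairwise
non-adjacent.

Among them, each $i$ has at most one partner $j$ with $\chi_i\chi_j=\vps$. Indeed,
two partners $j,k$ would satisfy $\tq_{jk}=q_{jj}q_{kk}=q_{ii}^{-2}\ne1$. So by
Lemma \ref{serre}(b) there are arbitrarily large sets $J$ of type
$A_1\times\cdots\times A_1$ that satisfy the Serre relations in $A$.
Theorem \ref{reg}(a) gives $\GK A\ge|J|$, a contradiction.
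\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $A$ be an affine pointed Hopf algebra of finite GK dimension, with an arbitrary
group $G$. Assume that no label of $A$ is a root of unity of order divisible by $2$
or $3$.
\begin{enumerate}
\item[(a)] The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is twisted CY;
\item[(ii)] $A$ has finite global dimension;
\item[(iii)] $A$ is of finite Cartan type and $K$ has finite global dimension.
\end{enumerate}
They hold whenever no label is a root of unity other than $1$.
\item[(b)] Under these conditions $A$ is Noetherian and AS-regular of dimension
$d=\GK R+s$. Its rigid dualizing complex is ${}_\psi A[d]$, with $\psi$ and $\xi$
as in Theorem \ref{dual}.
\item[(c)] $A$ is CY if and only if {\rm(iii)} holds, $\xi=\vps$ and $\cS^2$ is
inner. If $A=K$, or if $W$ has no trivial composition factor, then $\xi=\vps$ if and
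only if $\hdet_R=o$ on $G$.
\end{enumerate}
\end{thm}
\begin{proof}
Homological smoothness gives (i)$\Rightarrow$(ii). Propositions \ref{cartan} and
\ref{red} give (ii)$\Leftrightarrow$(iii). Under these two conditions,
Theorem \ref{dual} and Lemma \ref{bz} give (i) and (b). Part (c) follows from
Lemma \ref{bz} and Remark \ref{determ}.

Suppose that no label is a root of unity other than $1$. Then $A$ is of finite
Cartan type by Proposition \ref{cartan}. Filter $K$ by the degree in the $x_i$. The
associated graded algebra is $P\#\kk G$, where $P$ is a pre-Nichols algebra of $V'$
of finite GK dimension. By Lemma \ref{serre}(a), $P$ is a quotient of $U=\B(V')$, so
$P=U$. Hence $K$ has finite global dimension.
\end{proof}

\begin{rem}
For a generic datum and $A=U(\mathcal D,\lmd)$ we have $A=K$, $W=0$, $o=1$ and all
$N_\bt=0$. Formula (\ref{formula}) becomes $\xi=\prod\chi_\bt$, and
Theorem \ref{main} reduces to \cite[Thm. 2.3]{yz}.
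\end{rem}

For unlinked generators the criterion is explicit at roots of unity as well.

\begin{cor}\label{explicit}
Let $A$ be admissible with $G$ abelian. Suppose that $A$ is generated by $G$ and
finitely many $x_i$, $i\in J$, which satisfy the Serre relations, and that each
non-zero $N_i$ is at least the Coxeter number of its component of $J$. Then $A$ is
twisted CY if and only if the ordered monomials in the root vectors of $J$ are
linearly independent in $A$. It is CY if and only if, in addition,
$\prod_\bt\chi_\bt=\vps$ on $G$ and $\cS^2$ is inner.
\end{cor}
\begin{proof}
The first assertion follows from Theorems \ref{reg} and \ref{main}. If it holds,
then $A=B'*\bar G$ as in the proof of Theorem \ref{reg}(b). By flatness,
$\Ext^*_{B'}(\kk,A)=\Ext^*_{U_J}(\kk,U_J)\ot\kk\bar G$. The Hochschild-Serre
computation in the proof of Theorem \ref{dual} now gives
$\xi|_G=\hdet_{U_J}=\prod\chi_\bt$. It also shows that the dimension is the number
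of positive roots plus the rank of $\bar G$. Apply Lemma \ref{bz}.
\end{proof}

\begin{eg}
Let $q$ have order $N\geq5$ prime to $6$, and let $0\ne(a,b,c)\in\kk^3$. Let $A$ be
generated by a group-like element $g^{\pm1}$ and $x_1,x_2\in P_g$, subject to
\begin{gather*}
gx_1=qx_1g,\qquad gx_2=q^{-1}x_2g,\qquad x_1x_2=q^{-1}x_2x_1,\\
ax_1^N+bx_2^N=c(1-g^N).
\end{gather*}
Here $\chi_1\chi_2=\vps$, and $\cS^2$ is conjugation by $g^{-1}$. It has order $N$,
so $A$ is admissible. The monomials $x_1^ix_2^j$ are independent exactly when
$c\ne0$. Thus $A$ is CY of dimension $2$ if $c\neq0$, and has infinite global
dimension if $c=0$.
\end{eg}

\begin{rem}\label{limits}
Three questions are not settled here. First, we do not treat labels of order
divisible by $2$ or $3$. Second, for labels of finite order, Theorem \ref{reg} does
not in general decide whether $K$ has finite global dimension when the Serre
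relations are deformed, as they are by linking, or when an order is below the
Coxeter number. Third, if $A\neq K$ and $W$ has a trivial composition factor, we
have computed $\xi$ only on $K$.
\end{rem}

\end{document}
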